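\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Res}{Res}

\title{Free Baxter algebras with an algebraic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions of the free associative Baxter algebra whose operator satisfies an arbitrary polynomial equation $f(\beta)=0$, for any weight $\lambda$ and over any field. The case $f=t(t+\lambda)$ is due to Aguiar and Moreira. We show that multiplying $f$ by $t(t+\lambda)$ multiplies a transform of the generating series by $(1+Y)/(1-Y)$. This reduces the problem to algebras with an endomorphism or a derivation, where the homogeneous components are explicit quotients of polynomial rings. Closed formulas follow for all the relations $\beta^a(\beta+\lambda)^b=0$, including nilpotent operators of weight zero. In nonzero weight we also give a basis indexed by noncrossing forests.
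\end{abstract}

\maketitle

\section{Introduction}

A \emph{Baxter algebra} of weight $\lambda$, also known as a Rota--Baxter algebra, is an associative algebra with a linear operator $\beta$ such that
\[
\beta(a)\beta(b)=\beta\bigl(\beta(a)b+a\beta(b)+\lambda ab\bigr).
\]
Ebrahimi-Fard and Guo~\cite{EG} constructed the free objects. Aguiar and Moreira~\cite{AM} gave the free Baxter algebra on one generator a basis of decorated trees, and found a similar basis for its quotient by the relation $\beta^2=-\lambda\beta$. They showed that the components of this quotient are counted by the large Schr\"oder numbers, and that a binomial transform relates it to the case of an idempotent generator.

Here we treat an arbitrary polynomial relation $f(\beta)=0$. The relations $\beta^a(\beta+\lambda)^b=0$ are of particular interest, because every Baxter operator on a finite-dimensional unital algebra of characteristic zero satisfies one of them~\cite{Gu}. Unlike $\beta^2=-\lambda\beta$, a general relation does more than bound the powers of $\beta$ in a word. In weight zero, for instance, $\beta^3=0$ forces $\beta^2(\beta^2(a)b)=0$.

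Let $B_f$ be the free Baxter algebra on one generator with $f(\beta)=0$, and let $B_f(n)$ be its component of degree $n$. There is a unique power series $\phi_f(Y)$ with constant term $1$ such that
\[
\dim B_f(n)=\frac1{n+1}\,[Y^n]\,\phi_f(Y)^{n+1}.
\]
Our main result (Theorem~\ref{T:main}) says that, for every monic $g$,
\[
\phi_{t(t+\lambda)g}=\frac{1+Y}{1-Y}\,\phi_g .
\]
The Schr\"oder numbers are the case $g=1$. Together with a second formula in weight zero, this reduces every $f$ to a polynomial for which $\beta$ or $\beta+\lambda$ is invertible, and then $B_f(n)$ is an explicit quotient of a polynomial ring. In particular,
\begin{align*}
\phi_{t^a(t+\lambda)^b}&=\bigl(1+|a-b|Y\bigr)\Bigl(\frac{1+Y}{1-Y}\Bigr)^{\min(a,b)} &&\text{if }\lambda\ne0,\\
\phi_{t^j}&=\frac{(1+Y)^{\lceil j/2\rceil}}{(1-Y)^{\lfloor j/2\rfloor}} &&\text{if }\lambda=0 .
\end{align*}
For $\lambda\neq0$ we also give an explicit basis (Theorem~\ref{T:basis}). For $\lambda=0$ the proof builds the dual space by a recursion; we do not have a closed description of a basis in that case.

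Two earlier lines of work concern relations of higher degree. Guo and Sit~\cite{GS} counted words with bounded powers of $\beta$, as candidates for bases. Alhussein~\cite{A1,A2} proposed Gr\"obner--Shirshov bases for the relations $\beta^a(\beta+\lambda)^b=0$ and $\beta^j=0$. The relations listed there are not complete in general (Remark~\ref{R:GS}), and we do not use them. To our knowledge, no dimension formula was known for these relations with $a,b\ge1$ and $a+b\ge3$.

We borrow several tools. Relation~\eqref{E:R1} below is that of the subdivision algebra of M\'esz\'aros~\cite{M}. Alternating trees come from~\cite{GGP}, and the rational functions attached to trees from Chapoton~\cite{Ch} and Loday~\cite{L}. The series $\phi$ is the reciprocal of the transform of Nica and Speicher~\cite{NS}. In weight zero we use minimal bases of polynomial modules, as in~\cite{F}.

Section~\ref{S:free} states the main theorem and reduces it to a problem about noncrossing trees. Nonzero weight is treated in Section~\ref{S:nonzero} and weight zero in Section~\ref{S:zero}; these two sections are independent of each other. Section~\ref{S:cons} contains consequences, including the case of an idempotent generator.

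\subsection*{Notation}
Except in Corollary~\ref{C:ring}, we work over a field $\field$ of any characteristic. Baxter algebras are associative and need not be unital. The Catalan numbers are $C(n)=\frac1{n+1}\binom{2n}n$.

\section{Free Baxter algebras with a polynomial relation}\label{S:free}

\subsection{The algebras and their generating series}

Let $f\in\field[t]$ be monic or zero, and let $x$ be the generator of $B_f$. The space $B_f(n)$ is spanned by the expressions in which $x$ occurs $n$ times. In the notation of~\cite{AM}, $B_0=B^\lambda_{\infty,\infty}$ and $B_{t(t+\lambda)}=B^\lambda_{\infty,2}$.

Place vertices $0,1,\dots,n$ in order on a circle, with the $i$-th letter of $x^n$ between $i-1$ and $i$. Attach a commuting variable $t_{pq}$ to each chord $pq$. A monomial is \emph{noncrossing} if no two chords in its support cross. It stands for the expression obtained from $x^n$ by applying $\beta$ to the product of the letters between $p$ and $q$, once for each factor $t_{pq}$. Each expression arises once in this way. So $B_f(n)$ is the span of the noncrossing monomials modulo the relations
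\begin{align}
t_{pq}t_{qr}&=t_{pr}(t_{pq}+t_{qr}+\lambda)\qquad(p<q<r),\label{E:R1}\\
f(t_{pq})&=0,\label{E:R2}
\end{align}
each multiplied by any noncrossing monomial that crosses none of its chords. We define $B_f(V)$ in the same way for any finite ordered set $V$, which we call a \emph{polygon}. If $|V|=1$, then $B_f(V)=\field$.

For a sequence of rational numbers $c=(c_1,c_2,\dots)$ with $c_1=1$, define the series $\phi_c$ by
\[
Y=u\,\phi_c(Y),\qquad\text{where } Y=\sum_{N\ge1}c_Nu^N .
\]
For monic $f$, let $\phi_f$ be this series for $c_N=\dim B_f(V)$, $|V|=N$. By Lagrange inversion, this agrees with the definition in the introduction.

\begin{theorem}\label{T:main}
Let $g\in\field[t]$ be monic.
\begin{enumerate}[(i)]
\item For every weight $\lambda$, we have $\phi_{t(t+\lambda)g}=\frac{1+Y}{1-Y}\,\phi_g$.
\item If $\lambda=0$ and $g(0)\neq0$, then $\phi_{tg}=(1+Y)\,\phi_g$.
\end{enumerate}
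\end{theorem}

The operator $-\lambda-\beta$ is again a Baxter operator of weight $\lambda$, so the roots $0$ and $-\lambda$ play symmetric roles. The theorem therefore reduces every $f$ to a polynomial $g$ with $g(-\lambda)\ne0$. For such $g$, of degree $d$, put
\begin{align*}
\check g(\theta)&=(1-\theta)^dg\Bigl(\frac{\lambda\theta}{1-\theta}\Bigr), &
O_g(n)&=\frac{\field[\theta_1,\dots,\theta_n]}{\bigl(\check g(\theta_{p+1}\cdots\theta_q)\bigr)} &&\text{if }\lambda\ne0,\\
\check g(w)&=w^dg(1/w), &
O_g(n)&=\frac{\field[w_1,\dots,w_n]}{\bigl(\check g(w_{p+1}+\dots+w_q)\bigr)} &&\text{if }\lambda=0,
\end{align*}
with one relation for each $0\le p<q\le n$. In both cases $\check g$ has degree $d$. We write $O_g(V)=O_g(|V|-1)$.

\begin{proposition}\label{P:inv}
If $g(-\lambda)\neq0$, then $B_g(n)\cong O_g(n)$.
\end{proposition}

\begin{proof}
The operator $\beta+\lambda$ is invertible. If $\lambda\ne0$, the Baxter identity says that $\theta=\beta(\beta+\lambda)^{-1}$ is an algebra endomorphism. The condition $g(\beta)=0$ becomes $\check g(\theta)=0$, and $\beta=\lambda\theta(1-\theta)^{-1}$ can be recovered because $\check g(1)\ne0$. The free algebra with an endomorphism has $\field[\theta_1,\dots,\theta_n]$ as its component of degree $n$, and $\theta$ acts on the letters between $p$ and $q$ as $\theta_{p+1}\cdots\theta_q$. If $\lambda=0$, argue in the same way with the derivation $\beta^{-1}$.
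\end{proof}

Let $\pi$ be a noncrossing partition of $V$. Removing the convex hulls of its blocks $Q$ cuts the disk into \emph{regions} $R$. A \emph{side} of $Q$ is a pair $(p,q)$ of cyclically consecutive elements of $Q$, with $p=q$ for a singleton. Each side faces one region, on the arc from $p$ to $q$. Blocks and regions, joined when they touch, form a tree. We view $R$ as a cyclically ordered polygon, with one vertex for each block that it touches. The numbers $|R|$ are the block sizes of the Kreweras complement of $\pi$. For sequences $a,b$ with $a_1=b_1=1$, put
\[
(a*b)_{|V|}=\sum_\pi\ \prod_Q a_{|Q|}\prod_R b_{|R|}.
\]
The theorem of Nica and Speicher~\cite{NS} states that
\begin{equation}\label{E:NS}
\phi_{a*b}=\phi_a\,\phi_b .
\end{equation}
The constant sequence $1$ has $\phi=1+Y$, and $C(N-1)$ has $\phi=1/(1-Y)$.

\subsection{Noncrossing trees}

A \emph{tree} on $V$ always means a noncrossing spanning tree. The edges at a vertex $v$ are ordered by their other endpoints, going around the circle from $v$. Thus the larger neighbours come first. A tree has one \emph{face} for each side $(p,q)$ of $V$. This face is bounded by the path from $p$ to $q$, and successive edges of the path are consecutive at their common vertex.

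Let $D(V)$ be the span of the rational functions
\[
\omega_T=\prod_{pq\in T,\ p<q}(y_q-y_p)^{-1}.
\]
It depends only on the cyclic order. If $vp$ and $vq$ are consecutive at $v$, then $pq$ crosses no edge, and $T$ is one of three trees that agree outside a triangle. These satisfy the \emph{three-term relation}
\begin{equation}\label{E:three}
\omega_{S+pq+qr}=\omega_{S+pq+pr}+\omega_{S+qr+pr}\qquad(p<q<r).
\end{equation}
A graph is \emph{alternating} if no vertex has both a smaller and a larger neighbour. The next lemma is well known; see~\cite{Ch,GGP,L}.

\begin{lemma}\label{L:alt}
The alternating trees give a basis of $D(V)$, and \eqref{E:three} generates all linear relations among the $\omega_T$. Moreover, $\dim D(V)=C(|V|-1)$.
\end{lemma}

\begin{proof}
If $q$ has smallest neighbour $p<q$ and largest neighbour $r>q$, then \eqref{E:three} applies and increases the total length of the edges. So it reduces every tree to alternating ones. An alternating tree on $\{0,\dots,n\}$ consists of the edge $0n$ and alternating trees on $[0,i]$ and $[i+1,n]$. This gives the count. For independence, multiply a relation by $y_n-y_0$ and translate $y_{i+1},\dots,y_n$ to infinity. Only the terms with this value of $i$ survive, and induction applies.
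\end{proof}

A tree $T$ is \emph{adapted} to $\pi$ if each block $Q$ spans a subtree $T_Q$. Contracting the blocks then leaves a tree $T_R$ on each region. There is a linear map
\[
\Res_\pi:D(V)\to\bigotimes_Q D(Q)\otimes\bigotimes_R D(R)
\]
that sends $\omega_T$ to $\pm\bigotimes\omega_{T_Q}\otimes\bigotimes\omega_{T_R}$ if $T$ is adapted, and to $0$ otherwise. To obtain it, substitute $y_v=y_Q+\tau y'_v$ for $v\in Q$ and take the coefficient of $\tau^{|\pi|-|V|}$. When the only nontrivial block is $\{p,q\}$, this is the residue at $y_p=y_q$. We then write $\Res_{pq}:D(V)\to D(V')\otimes D(V'')$, where $V'$ and $V''$ are the two regions.

\subsection{Reduction to trees}

Let $M_f(V)$ be the quotient of $B_f(V)$ by the span of the monomials whose support is a disconnected graph on $V$. For $\lambda=0$ or not, the hypothesis below says that $f$ vanishes at $0$ and at $-\lambda$.

\begin{proposition}\label{P:comp}
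Suppose that $f(0)=f(-\lambda)=0$. For each polygon $Q$, choose elements of $B_f(Q)$ that give a basis of $M_f(Q)$. Their products over the blocks of all noncrossing partitions of $V$ form a basis of $B_f(V)$. Consequently $\phi_f=(1+Y)\psi_f$, where $\psi_f$ is the series $\phi_c$ for $c_{|V|}=\dim M_f(V)$.
\end{proposition}

\begin{proof}
The components of a noncrossing monomial form a noncrossing partition, so the products span, by induction on refinement.

Fix a noncrossing partition $\sigma$ and a total order on its blocks. For $p<q$ in different blocks, specialize $t_{pq}$ to $0$ if the block of $p$ comes first, and to $-\lambda$ otherwise. This respects \eqref{E:R2}. It also respects \eqref{E:R1}. Indeed, suppose that $p,q,r$ are not all in one block. Then either $t_{pq},t_{qr}$ become $0,-\lambda$ in some order, or one of them becomes the same constant as $t_{pr}$; in both cases \eqref{E:R1} holds.

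We obtain a map $B_f(V)\to\bigotimes_{Q\in\sigma}M_f(Q)$. It sends the products for $\sigma$ to a basis, and it kills the products for $\sigma'$ unless $\sigma$ refines $\sigma'$. This proves independence. The last claim follows from \eqref{E:NS}.
\end{proof}

We next describe the dual of $M_f(V)$, for $V=\{0,\dots,n\}$. Consider the group law $h\oplus h'=h+h'+\lambda hh'$. In $\field[[h_{01},\dots,h_{n-1,n}]]$ put $h_{pq}=h_{p,p+1}\oplus\dots\oplus h_{q-1,q}$. For every tree $T$, the $h_e$ with $e\in T$ are coordinates in this ring. Let
\[
L_f=\Bigl\{\frac{(1+\lambda h)\,r(h)}{h^{\deg f}f(1/h)} : r\in\field[h],\ \deg r\le\deg f-2\Bigr\}.
\]
Let $H_f(V)$ be the space of linear maps $\Psi$ from $D(V)$ to the power series ring such that $\Psi(\omega_T)\in\bigotimes_{e\in T}L_f(h_e)$ for every tree $T$. Finally, put
\[
X(t,h)=\frac{(1+\lambda h)\,t}{1-ht},\qquad X_T=\prod_{e\in T}X(t_e,h_e).
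\]

\begin{proposition}\label{P:dual}
Let $f$ be monic with $f(0)=0$. The formula $\Psi(\omega_T)=\ell(X_T)$ defines an isomorphism $\ell\mapsto\Psi$ from $M_f(V)^*$ to $H_f(V)$. The space $M_f(V)$ is spanned by monomials supported on trees, and so is the kernel of $M_0(V)\to M_f(V)$ after multiplication by one factor $f(t_e)$.
\end{proposition}

\begin{proof}
Relation \eqref{E:R1} defines an integral domain in three variables, where it reads $1/t_{pr}=1/t_{pq}\oplus1/t_{qr}$. Since $1/X(t,h)\oplus h=1/t$, the series $X(t_{pq},h_{pq})$ also satisfy \eqref{E:R1}. The term containing $\lambda$ has too few edges to be connected. Hence the $X_T$ satisfy \eqref{E:three} in $M_0(V)$.

By~\cite[Proposition 2.4]{AM}, the alternating noncrossing monomials form a basis of $B_0(V)$. Applying this to each component, we see that those supported on alternating trees form a basis of $M_0(V)$. By Lemma~\ref{L:alt}, $\ell\mapsto\Psi$ is therefore a bijection from $M_0(V)^*$ to all linear maps from $D(V)$ to the power series ring.

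We claim that the kernel of $M_0(V)\to M_f(V)$ is spanned by products $f(t_e)m$ whose support, including $e$, is a tree. If the support has a cycle, take a smallest bounded face, and a corner $v$ of it that is not on $e$. Let $vp$ and $vq$ be the edges of the face at $v$. Repeated use of \eqref{E:R1} for the triangle $vpq$ removes one of them from each term, possibly adding $pq$. Each new support has fewer edges, or as many edges and a smaller bounded face. The claim follows by induction.

It remains to compute in one variable. A functional $\ell$ on $\field[t]$ kills the multiples of $f$ exactly when $\sum_c\ell(t^c)h^c$ is a polynomial of degree less than $\deg f$, divided by $h^{\deg f}f(1/h)$. So the functionals that also kill $1$ are those with $\ell(X(t,h))\in L_f$ and $\ell(1)=0$. Apply this to each edge of each tree.
\end{proof}

\section{Nonzero weight}\label{S:nonzero}

In this section $\lambda\neq0$ and
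\[
f=t^b(t+\lambda)^bg,\qquad b\ge1,\quad g(-\lambda)\ne0,\quad \check g=\sum_{i=0}^d\gamma_i\theta^i .
\]
Up to the symmetry between $0$ and $-\lambda$, every monic multiple of $t(t+\lambda)$ has this form.

\subsection{Charges and flows}

A \emph{charge} is a function $m:V\to\mathbb R$ with sum zero. Given a tree $T$ and an edge $e=pq$ with $p<q$, the \emph{flow} $k_e$ from $p$ to $q$ is the total charge of the component of $T-e$ containing $q$. For fixed $T$, integer charges correspond bijectively to integer flows on the edges. Let $\delta_{pq}$ be the charge equal to $1$ at $q$, to $-1$ at $p$, and to $0$ elsewhere.

Let $W$ be the direct sum of copies of $D(V)$ indexed by the integer charges, and write $[T,m]$ for $\omega_T$ in the copy $m$. Let $J\subseteq W$ be spanned by
\begin{itemize}
\item the $[T,m]$ in which some edge has $k_e\le-b$;
\item the sums $\sum_i\gamma_i[T,m+i\delta_{pq}]$, where $pq\in T$, $p<q$, and $k_{pq}\ge b$ for $m$.
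\end{itemize}
In $\field[t]/(f)$, let $\e_-$ be the idempotent of the factor $(t+\lambda)^b$, and let $\e_+=1-\e_-$. Put
\[
P_k=\lambda\Bigl(\frac t{t+\lambda}\Bigr)^k\e_+\quad(k\ge1),\qquad
P_k=-\lambda\Bigl(\frac{t+\lambda}t\Bigr)^{-k}\e_-\quad(k\le0).
\]

\begin{lemma}\label{L:flow}
The map $[T,m]\mapsto\prod_{e\in T}P_{k_e}(t_e)$ is an isomorphism from $W/J$ to $M_f(V)$.
\end{lemma}

\begin{proof}
Put $\zeta=1+\lambda h$ and $G(\zeta)=\sum_i\gamma_i\zeta^{d-i}$, so that $G(0)\neq0$. Then $L_f$ consists of the functions $\zeta^{1-b}r(\zeta)/G(\zeta)$ with $\deg r\le2b+d-2$. Expansion at $\zeta=0$ identifies it with the space of series $\sum c_k\zeta^k$ such that
\[
c_k=0\quad(k\le-b),\qquad \sum_i\gamma_ic_{k+i}=0\quad(k\ge b).
\]
Write $\zeta_{pq}=1+\lambda h_{pq}=\xi_q/\xi_p$. Then $\xi^m=\prod_{e\in T}\zeta_e^{k_e}$ for every tree $T$. Each $\zeta_{pq}$ is a product of variables $\zeta_{i,i+1}$, so the expansions for all trees take place in one ring of Laurent series. Hence the three-term relations hold for the functions if and only if they hold coefficientwise. This identifies $H_f(V)$ with $(W/J)^*$. Finally,
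\[
X(t,h)=\frac{\lambda\zeta t}{t+\lambda-\zeta t}=\sum_kP_k\zeta^k\pmod f,
\]
so the isomorphism of Proposition~\ref{P:dual} is the transpose of the stated map.
\end{proof}

\subsection{Zigzag trees}

A charge is \emph{generic} if its sums over nonempty proper subsets are nonzero, and have equal absolute values only for equal or complementary subsets. For a generic charge, direct each edge of a tree so that its flow is positive, and call this flow its \emph{load}. The loads in a tree are distinct.

\begin{definition}
A directed tree with distinct positive loads is a \emph{zigzag tree} if, at each vertex, the ordered list of edges satisfies the following conditions.
\begin{enumerate}[(Z1)]
\item The edges are alternately incoming and outgoing.
\item The loads first increase and then decrease; either part may be empty.
\end{enumerate}
\end{definition}

For a generic charge on three vertices, two of the three trees are directed paths, and these are the zigzag trees. In general, a tree that is not zigzag admits one of two \emph{moves}, or one of their versions with all directions reversed.

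\smallskip\noindent\emph{First move.}
Suppose that $p\to v$ and $q\to v$ are consecutive, with loads $\alpha$ and $\gamma$. By \eqref{E:three}, we may replace them by $p\to q\to v$ with loads $\alpha,\alpha+\gamma$, and by $q\to p\to v$ with loads $\gamma,\alpha+\gamma$.

\smallskip\noindent\emph{Second move.}
Suppose that $p\to v$, $v\to q$, $r\to v$ are consecutive, with loads $\alpha,\varepsilon,\gamma$, where $\varepsilon<\alpha,\gamma$. No other edge enters the quadrilateral $vpqr$. Use the identity
\[
\sum_{c\in\{v,p,q,r\}}\ \prod_{u\in\{v,p,q,r\}\setminus c}(y_u-y_c)^{-1}=0
\]
to replace this star by the stars centred at $p$, $q$ and $r$. With $\sigma=\alpha+\gamma-\varepsilon$, their edges and loads are
\[
\begin{array}{llll}
\text{centre }p: & p\to q\ (\varepsilon), & r\to p\ (\gamma), & p\to v\ (\sigma);\\
\text{centre }q: & r\to q\ (\gamma), & q\to v\ (\sigma), & p\to q\ (\alpha);\\
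\text{centre }r: & r\to v\ (\sigma), & p\to r\ (\alpha), & r\to q\ (\varepsilon).
\end{array}
\]
In each of them the three edges are consecutive and alternate in direction.

\smallskip
Thus a move writes $\omega_T$ as a signed sum of elements $\omega_{T'}$. Every $T'$ has the following properties.
\begin{enumerate}[(M1)]
\item Its list of loads is obtained from that of $T$ by increasing one entry.
\item If $p\to q$ is an edge of $T$, other than the middle edge of a second move, then $T'$ has a directed path from $p$ to $q$ whose loads are at least that of $p\to q$.
\end{enumerate}
By (M1), any sequence of moves terminates.

In a tree satisfying (Z1), the path bounding the face of a side $(p,q)$ is directed. Colour the side $1$ if the path runs from $p$ to $q$, and $0$ otherwise. We call this colouring the \emph{pattern} of the tree.

Fix a threshold. Call an edge \emph{heavy} if its load exceeds the threshold, and \emph{light} otherwise. The components of the heavy edges form a noncrossing partition.

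\begin{lemma}\label{L:cut}
Contraction is a bijection from the zigzag trees whose heavy components form $\pi$ to the families of zigzag trees $(T_Q),(T_R)$, with all loads distinct, in which the $T_Q$ are heavy and the $T_R$ are light. The vertices of $V$ at which the light edges are attached depend only on the $T_R$ and on the patterns of the $T_Q$.
\end{lemma}

\begin{proof}
Let $T$ be zigzag. By (Z2), the heavy edges at each vertex are consecutive, so each $T_Q$ is zigzag. Let $(p,q)$ be a side of a block with $|Q|\ge2$, facing $R$. By (Z2) again, the edges of $T_R$ at this block are attached only at $p$ and $q$. Those at $p$ precede the heavy edges and increase. Those at $q$ follow the heavy edges and decrease. After contraction the two lists are concatenated, so (Z2) holds in $T_R$. The heavy path from $p$ to $q$ is directed, so it is outgoing at one end and incoming at the other. Hence (Z1) holds at the junction of the two lists.

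Conversely, a nonempty list satisfying (Z1) and (Z2) must be cut just before or just after its heaviest edge. The colour of $(p,q)$ makes exactly one of these two cuts satisfy (Z1) at $p$ and $q$.
\end{proof}

\begin{proposition}\label{P:zig}
For every generic charge, the zigzag trees give a basis of $D(V)$.
\end{proposition}

\begin{proof}
They span because moves terminate. Suppose that there is a relation among them. Choose a tree $T$ occurring in it whose largest load $\Lambda$ is as small as possible, and let $e$ be the edge with that load. Apply $\Res_e$. The two regions inherit generic charges, and contraction preserves the loads of the other edges. By induction, pairs of zigzag trees give a basis of the target. By Lemma~\ref{L:cut}, $T$ contracts to such a pair, with all loads less than $\Lambda$.

Let $T'\ne T$ be another tree in the relation that contains $e$. If some other edge of $T'$ has load at least $\Lambda$, then by (M1) our pair does not occur in the expansion of $\Res_e\omega_{T'}$. Otherwise $e$ is the heaviest edge of $T'$, and $T'$ contracts to a pair of zigzag trees.

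Suppose that it is the same pair. By Lemma~\ref{L:cut}, $e$ has opposite directions in $T$ and $T'$, so its two flows differ by at least $2\Lambda$. But $T'$ is obtained from $T$ by moving at most two edges from one end of $e$ to the other, one in each region. This changes the flow on $e$ by less than $2\Lambda$, which is impossible. Hence the coefficient of $T$ is zero, a contradiction.
\end{proof}

\subsection{Construction of the basis}

A \emph{perturbation} is a charge $\eta$ with $\sum_v|\eta(v)|<\frac12$ such that $m+\eta$ is generic for every integer charge $m$. Merging vertices turns a perturbation into a perturbation. Fix one. For a pair $(T,m)$ with $m$ an integer charge, we compute directions and loads from $m+\eta$, while $k_e$ still denotes the integer flow of $m$.

Take the threshold $b-\frac12$, so that $e$ is heavy when $|k_e|\ge b$. A directed edge $p\to q$ is \emph{forward} if $p<q$. Call $(T,m)$ \emph{good} if all its heavy edges are forward, and \emph{bad} otherwise.

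At any vertex, the outgoing forward edges precede the incoming forward edges. So three consecutive forward edges cannot alternate. It follows that in a good zigzag pair each heavy component is an increasing path. Conversely, an increasing path with any forward flows is zigzag, and its pattern does not depend on the flows. By Lemma~\ref{L:cut}, a good zigzag pair is therefore the same thing as
\begin{itemize}
\item a \emph{skeleton}, consisting of a noncrossing partition and a light zigzag pair on each of its regions, for the induced perturbation; and
\item an integer $k_e\ge b$ for each edge of the increasing path on each block.
\end{itemize}

\begin{theorem}\label{T:basis}
For each $r\ge1$, choose monomials that form a basis of $O_g(r)$. Consider the good zigzag pairs $(T,m)$ such that, on every maximal heavy path with flows $k_1,\dots,k_r$, the monomial $\theta_1^{k_1-b}\cdots\theta_r^{k_r-b}$ is one of those chosen. The corresponding products $\prod_{e\in T}P_{k_e}(t_e)$ form a basis of $M_f(V)$.
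\end{theorem}

By Proposition~\ref{P:comp}, noncrossing forests with such components index a basis of $B_f$. If $f=t^a(t+\lambda)^b$ with $a\ge b$, the components are simply the zigzag pairs with $-b<k_e<a$ on every edge.

\begin{proof}
Let $J_0\subseteq J$ be the span of the bad $[T,m]$. A move takes a bad pair to bad pairs. Indeed, by (M2) a heavy edge $p\to q$ with $p>q$ is replaced by a heavy path, which cannot be entirely forward. In the exceptional case of (M2), each new star has three heavy alternating edges, which cannot all be forward. So $J_0$ is spanned by the bad zigzag pairs, and by Proposition~\ref{P:zig} the good zigzag pairs form a basis of $W/J_0$.

We identify the span of those with a given skeleton with a polynomial ring, using the monomials $\prod\theta_e^{k_e-b}$ over the heavy edges. When $(T,m)$ has a directed heavy path from $p$ to $q$, put
\[
\Gamma_{pq}[T,m]=\sum_i\gamma_i[T,m+i\delta_{pq}].
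\]
Adding $i\delta_{pq}$ increases the loads on that path and changes nothing else. Let $J_1$ be the span of the $\Gamma_{pq}[T,m]$ with $(T,m)$ good and zigzag. In each polynomial ring, $J_1$ is the ideal generated by $\check g(\prod\theta_e)$, the products being taken over all heavy subpaths. The quotient by this ideal is $\bigotimes_QO_g(Q)$. By Lemma~\ref{L:flow}, it suffices to show that $J=J_0+J_1$.

Consider any element $\Gamma_{pq}[T,m]$. If $(T,m)$ is bad, it lies in $J_0$. If $(T,m)$ is good but not zigzag, apply a move. In a second move the middle edge is light, since otherwise we would have three alternating forward edges. So by (M2) every resulting tree $T'$ has a directed heavy path from $p$ to $q$. The relation between $\omega_T$ and the $\omega_{T'}$ does not involve the charge, so $\Gamma_{pq}[T,m]=\sum\pm\Gamma_{pq}[T',m]$. Continuing, we get $J\subseteq J_0+J_1$.

For the converse, let $p=p_0<\dots<p_r=q$ be a heavy forward path whose two edges at each inner vertex are consecutive. This holds in a good zigzag pair. If $r=1$, then $\Gamma_{pq}[T,m]$ is a generator of $J$. If $r>1$, apply \eqref{E:three} to $p_0p_1p_2$. In both new trees, the edge $p_0p_2$ carries the flow of one of the two old edges. If $r>2$, it is also consecutive with $p_2p_3$. So $\Gamma_{pq}[T,m]\in J$, by induction on $r$.
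\end{proof}

\subsection{Dimensions}

Let $\kappa^b_N$ be the number of zigzag pairs on $N$ vertices with $|k_e|<b$ on every edge. By the case $g=1$ of Theorem~\ref{T:basis}, it is a dimension, so it does not depend on the perturbation. Counting skeleta, and using Proposition~\ref{P:inv} and \eqref{E:NS}, we obtain
\begin{equation}\label{E:psi}
\psi_f=\phi_g\,\phi_{\kappa^b}.
\end{equation}

\begin{proposition}\label{P:kappa}
We have $\displaystyle\phi_{\kappa^b}=\frac1{1-Y}\Bigl(\frac{1+Y}{1-Y}\Bigr)^{b-1}$.
\end{proposition}

\begin{proof}
For $b=1$ the charge is zero, so $\kappa^1_N=C(N-1)$ by Proposition~\ref{P:zig}.

Let $\chi$ be a colouring of the sides of a polygon by $0$ and $1$. Let $m_\chi(v)$ be the colour of the side ending at $v$ minus the colour of the side starting at $v$. For the charge $bm_\chi$, the flow on an edge of any tree is $b$ times the difference of the colours of its two faces. The two faces of an edge traverse it in opposite directions. Hence a zigzag pair has pattern $\chi$ and all flows $\pm b$ exactly when its charge is $bm_\chi$ and every edge separates faces of different colours.

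Let $s(\chi)$ be the number of these pairs. By (M1), moves never lower the smallest load. So these pairs give a basis of the span of all $\omega_T$ in which every edge separates faces of different colours. Therefore $s(\chi)$ depends neither on $b$ nor on the perturbation, and $s(\chi)=s(1-\chi)$. Put $s_1=1$, and $s_N=\sum_\chi s(\chi)$ for $N\ge2$ vertices.

Apply Lemma~\ref{L:cut}, with threshold $b-\frac12$, to the zigzag pairs with all $|k_e|\le b$. Once the light pairs and the patterns are chosen, the attachments of the light edges are determined. They induce a perturbation on each block, and a block with pattern $\chi$ can then be filled in $s(\chi)$ ways. Hence
\[
\kappa^{b+1}=s*\kappa^b .
\]

To find $s$, count the pairs $(\chi,T)$ in which $\chi$ is any colouring of $N$ sides and $T$ is zigzag for $m_\chi+\eta$. There are $2^NC(N-1)$ of them. Apply Lemma~\ref{L:cut} with threshold $\frac12$. Light edges have integer flow zero, so all sides in one region have the same colour. The pattern of each block is given by the colours of the regions that it touches. Conversely, every such choice arises.

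Colour one region in two ways, and work outwards through the tree of blocks and regions. A block with $|Q|\ge2$ has one of its colours prescribed, so it contributes $s'_{|Q|}=s_{|Q|}/2$. Each region contributes $\kappa^1_{|R|}$. With $s'_1=1$, this gives $2^{N-1}C(N-1)=(s'*\kappa^1)_N$. By \eqref{E:NS},
\[
\phi_{s'}=\frac{1-Y}{1-2Y}.
\]
If $Y'$ and $Y$ are the generating series of $s'$ and $s$, then $Y'=(Y+u)/2$. The equation $Y'(1-2Y')=u(1-Y')$ becomes $Y(1-Y)=u(1+Y)$. So $\phi_s=(1+Y)/(1-Y)$, and the proposition follows from \eqref{E:NS}.
\end{proof}

Propositions~\ref{P:comp} and~\ref{P:kappa}, with \eqref{E:psi}, give
\[
\phi_f=\Bigl(\frac{1+Y}{1-Y}\Bigr)^b\phi_g .
\]
This proves Theorem~\ref{T:main} for $\lambda\neq0$.

\section{Weight zero}\label{S:zero}

In this section $\lambda=0$, and we write $h_{pq}=z_q-z_p$. All polynomials in the variables $z$ are invariant under simultaneous translation. The \emph{degree along} a set $I$ of variables is the degree in $\tau$ after $\tau$ is added to each variable in $I$. It equals the degree along the complement of $I$. The degree along an edge $e$ of a tree $T$ is the degree along a component of $T-e$. This is the degree in $h_e$, in the coordinates given by $T$.

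\subsection{Nilpotent operators}

For $f=t^j$, the space $L_f$ consists of the polynomials of degree at most $j-2$. To set up an induction, we give each vertex $v$ its own bound $j_v\ge2$. Let $H(V,\bj)$ be the space of linear maps $\Psi$ from $D(V)$ to polynomials such that, for each tree $T$,
\begin{equation}\label{E:edge}
\Psi(\omega_T)\text{ has degree at most }\min(j_p,j_q)-2\text{ along each edge }pq\in T.
\end{equation}
Its dimension $\kappa(\bj)$ is invariant under cyclic rotation of $\bj$.

We also need a version in which each $z_v$ is split into two variables $z_v^-,z_v^+$. Degrees along edges are then computed by moving both variables of each vertex in a component. A \emph{corner} of $T$ at $v$ is a division of the list of edges at $v$ into an initial and a final part, either of which may be empty. Its \emph{corner set} consists of $z_v^+$ and both variables of every vertex reached through the initial edges. The corner sets on the two sides of an edge differ by the component behind that edge. Hence
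\begin{equation}\label{E:two}
\begin{gathered}
\text{the degree along an edge is at most the sum}\\
\text{of the degrees along the two adjacent corners at $v$.}
\end{gathered}
\end{equation}

Put $k_v=\lfloor(j_v-1)/2\rfloor$. Let $\widehat H(V,\bj)$ be the space of linear maps from $D(V)$ to polynomials in the $z^\pm$ that satisfy \eqref{E:edge} and have degree at most $k_v$ along every corner at every vertex $v$. Setting $z^-=z^+$ gives a \emph{restriction map} $\widehat H(V,\bj)\to H(V,\bj)$.

Let $v$ be a vertex with the largest bound, and let $i\ne v$. Contracting $vi$ gives two polygons: $V'$, on the arc from $v$ to $i$, and $V''$, on the other arc. Denote the merged vertex in each by $*$. For $m\ge0$, let $H'_m$ be the space $H$ of $V'$ with the bound $\min(j_i,2m+2)$ at $*$ and the original bounds elsewhere. Then
\[
0=H'_{-1}\subseteq H'_0\subseteq\dots\subseteq H'_{k_i}=:H'.
\]
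Put $a'_m=\dim H'_m/H'_{m-1}$, and define $H''_l$ and $a''_l$ in the same way. The dependence on $i$ is understood.

\begin{proposition}\label{P:rec}
The restriction map is surjective. If $|V|\ge2$, then
\begin{equation}\label{E:rec}
\kappa(\bj)=\sum_{i\ne v}\ \sum_{m,l=0}^{k_i}a'_m\,a''_l\,(j_i-1-m-l).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|V|$; for one vertex $H=\field$ and the claim is clear. We show that the image of the restriction map has dimension at least the right side of \eqref{E:rec}, and that $\kappa(\bj)$ is at most this number.

We take $(z_*^+,z_*^-)=(z_v^+,z_i^-)$ on $V'$ and $(z_*^+,z_*^-)=(z_i^+,z_v^-)$ on $V''$. The two polygons then have disjoint sets of variables. Let $\epsilon'$ and $\epsilon''$ be the two differences $z_*^+-z_*^-$. After restriction, $\epsilon'=-\epsilon''=w$, where $w=z_v-z_i$.

\smallskip\noindent\emph{Lower bound.}
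Choose bases of $H'$ and $H''$ compatible with the filtrations. Take basis elements that first appear in $H'_m$ and $H''_l$. By induction they lift to elements $\Phi',\Phi''$ of the corresponding spaces $\widehat H$. These have degrees at most $m$ and $l$ along the corners at $*$.

Let $0\le c\le j_i-2-m-l$. Since $j_i-2\le2k_i$, we may write $c=c'+c''$ with $c',c''\ge0$, $m+c'\le k_i$ and $l+c''\le k_i$. Put
\[
\Psi=\bigl((\epsilon')^{c'}\Phi'\otimes(\epsilon'')^{c''}\Phi''\bigr)\circ\Res_{vi}.
\]
We check that $\Psi\in\widehat H(V,\bj)$. Only trees $T$ containing $vi$ need to be considered.

Each corner of $T$, and each edge other than $vi$, lies on one side of $vi$. Its set of variables, or the complement, involves only one factor, where it belongs to the corresponding corner or edge of the contracted tree. The required bounds follow, because $m+c'$ and $l+c''$ are at most $k_i\le k_v$, and $j_i\le j_v$. Moving along $vi$ is moving along a corner at $*$ in each factor. The degree along $vi$ is thus at most $m+l+c\le j_i-2$, as required.

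Now restrict, and evaluate on the trees in which $v$ is a leaf. Such a tree detects only the $\Psi$ for which $i$ is the neighbour of $v$. These give the elements $\pm w^c\Phi'\otimes\Phi''$. The products $\Phi'\otimes\Phi''$ are independent at $w=0$, hence over $\field[w]$. So the restrictions of all the $\Psi$ are independent, and their number is the right side of \eqref{E:rec}.

\smallskip\noindent\emph{Upper bound.}
Let $\Psi\in H(V,\bj)$. Partial fractions in $y_v$ give
\[
\Psi=\sum_{i\ne v}\Psi_i\circ\Res_{vi},
\]
where $\Psi_i(\omega_{T'}\otimes\omega_{T''})$ is, up to sign, the value of $\Psi$ on the tree obtained by placing $*$ at $i$ and attaching $v$ to $i$ as a leaf.

Let $E'$ be the space of maps on $D(V')$ that satisfy the edge bounds of $H'$, with only the variable at $*$ split. Degrees along edges can be computed without moving $z_*^\pm$, so $E'\cong H'[\epsilon']$. Define $E''$ likewise. The bounds \eqref{E:edge} show that $\Psi_i\in E'\otimes_{\field[w]}E''$.

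Given a tree $T'$ and a corner at $*$, take as coordinates $\epsilon'$ and the differences along the edges of $T'$. Here the initial edges at $*$ are measured from $z_*^+$, and the final ones from $z_*^-$. The degree along the corner is the degree in $\epsilon'$ in these coordinates. Collecting the values for all trees and corners gives a $\field[\epsilon']$-linear embedding $E'\hookrightarrow U'[\epsilon']$, for some vector space $U'$. Define the degree of an element of $E'$ through this embedding.

Choose a basis $(\Phi'_\alpha)$ of $E'$ over $\field[\epsilon']$ whose degrees $d'_\alpha$ have the least possible sum. The leading coefficients in $U'$ are linearly independent, since a dependence would allow us to lower one degree. By \eqref{E:two}, the $\Phi'_\alpha$ with $d'_\alpha\le m$ restrict at $\epsilon'=0$ to independent elements of $H'_m$. Therefore
\begin{equation}\label{E:count}
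\#\{\alpha:d'_\alpha\le m\}\le\dim H'_m\qquad(m\ge0).
\end{equation}
Choose $(\Phi''_\gamma)$, of degrees $d''_\gamma$, in the same way.

We claim that the image of $\Psi_i$ in $(U'\otimes U'')[w]$ has degree at most $j_i-2$. Two trees $T',T''$ with corners at $*$ determine a tree $T$ containing $vi$: distribute the edges at $*$ between $v$ and $i$ according to the corners. We must bound the degree of $\Psi_i(\Res_{vi}\omega_T)$ along the edge $vi$ of $T$. We have
\[
\Psi_i(\Res_{vi}\omega_T)=\Psi(\omega_T)-\sum_u\pm\Psi(\omega_{T_u}),
\]
where $u$ runs over the other neighbours of $v$, and $T_u$ is obtained by moving to $u$ all edges at $v$ except $vu$. The edge $ui$ of $T_u$ cuts off the same component as the edge $vi$ of $T$. So every term on the right has degree at most $j_i-2$ along this component, and the claim follows.

The products $\Phi'_\alpha\otimes\Phi''_\gamma$ also have independent leading coefficients. Hence the coefficient of this product in $\Psi_i$ has degree at most $j_i-2-d'_\alpha-d''_\gamma$. Thus $\Psi_i$ lies in a space of dimension
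\[
\sum_{\alpha,\gamma}\max(0,\,j_i-1-d'_\alpha-d''_\gamma).
\]
By \eqref{E:count}, this is at most the inner sum in \eqref{E:rec}.
\end{proof}

\subsection{Generating series}

\begin{proposition}\label{P:nil}
For $j\ge1$, we have $\psi_{t^j}=(1+Y)^{\lceil j/2\rceil-1}(1-Y)^{-\lfloor j/2\rfloor}$.
\end{proposition}

\begin{proof}
The case $j=1$ is trivial. For $j\geq2$, take noncommuting variables $u_2,\dots,u_j$. Define series $K_1,\dots,K_j$ by $K_1=1$ and
\begin{equation}\label{E:K}
K_{p+1}-K_p=\begin{cases}Y_pK_p&\text{if $p$ is even,}\\ K_{p+1}Z_p&\text{if $p$ is odd,}\end{cases}
\end{equation}
where
\[
Y_p=\sum_{q>p}K_qu_q,\qquad Z_p=\sum_{q>p}u_qK_q .
\]
These equations determine the coefficients by induction on the length of words. We show that the coefficient of $u_{j_0}\cdots u_{j_n}$ in $Y_1$ is $\kappa(j_0,\dots,j_n)$.

First we prove that $Y_pK_p=K_pZ_p$, by descending induction on $p$. Both sides vanish for $p=j$. Adding $K_{p+1}u_{p+1}K_{p+1}$ to the identity for $p+1$ gives $Y_pK_{p+1}=K_{p+1}Z_p$. If $p$ is even, multiply on the left by $(1+Y_p)^{-1}$. If $p$ is odd, multiply on the right by $1-Z_p$. In either case we obtain the identity for $p$. For $p=1$ it says that $Y_1=Z_1$. Thus the coefficients of $Y_1$ are invariant under cyclic rotation of words.

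Next, sum \eqref{E:K} over $p<r$. Modulo words containing a letter $u_q$ with $q>r$, we get
\begin{equation}\label{E:Ksum}
K_r=1+\sum_{q=2}^r\Bigl(\sum_{2\le2m\le q}K_{2m}u_qK_q+\sum_{2\le2l<q}K_qu_qK_{2l}\Bigr).
\end{equation}
On the other hand, put $q=j_i$ in \eqref{E:rec} and write
\[
q-1-m-l=\bigl(\lfloor q/2\rfloor-m\bigr)+\bigl(\lfloor(q-1)/2\rfloor-l\bigr).
\]
Summation by parts turns the inner sum of \eqref{E:rec} into
\[
\sum_{2\le2m\le q}\dim H'_{m-1}\,\dim H''+\sum_{2\le2l<q}\dim H'\,\dim H''_{l-1}.
\]
Here $H'_{m-1}$ has the bound $2m$ at $*$, and $H''_{l-1}$ has the bound $2l$. So \eqref{E:rec} and \eqref{E:Ksum} are the same recursion when the last bound is a largest one. By cyclic invariance on both sides, we can always rotate to this position. This proves the assertion about $Y_1$.

Finally, put $u_j=u$ and set the other variables to zero. Then $Y_p=Z_p=Y=uK_j$ for all $p<j$. By \eqref{E:K}, passing from $K_p$ to $K_{p+1}$ multiplies by $1+Y$ for even $p$, and divides by $1-Y$ for odd $p$. This gives the formula.
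\end{proof}

\subsection{The other roots}

Now let $f=t^jg$, with $j\ge1$, $g(0)\ne0$ and $\deg g=d$. Then
\[
L_f=\{r/\check g:\deg r\le j+d-2\}.
\]
Each element of $L_f$ is uniquely a polynomial of degree at most $j-2$ plus a \emph{polar part} $r/\check g$ with $\deg r<d$.

\begin{proposition}\label{P:reg}
We have $\displaystyle\dim M_f(V)=\sum_\pi\prod_Q\dim O_g(Q)\prod_R\dim M_{t^j}(R)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.}
Let $\e\in\field[t]/(f)$ be the idempotent that is $0$ modulo $t^j$ and $1$ modulo $g$. The space $M_f(V)$ is spanned by \emph{labelled trees} $\prod_{e\in T}p_e(t_e)$, in which each label is a multiple of $\e$ (a \emph{regular} edge) or of $t(1-\e)$ (a \emph{nilpotent} edge).

Up to signs, the three variables of a triangle satisfy $s_1s_2+s_1s_3+s_2s_3=0$. If $s_1$ is invertible and $s_2$ is nilpotent, then $s_3=-s_1s_2/(s_1+s_2)$ is a polynomial in $s_1,s_2$ divisible by $s_2$. This has two consequences.
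\begin{enumerate}[(a)]
\item If two edges of a triangle carry the factor $\e$, then multiplying the third by $\e$ has no effect.
\item A nilpotent edge that is consecutive with a regular edge can be slid to the other end of the regular edge, at the cost of taking linear combinations of the two labels.
\end{enumerate}

Let $F_\pi$ be the span of the labelled trees whose regular edges have components $\pi$. For each side $(p,q)$ of each block, use (b) to slide to $p$ all nilpotent edges attached along its face. This realizes each region $R$ as a subset of $V$. Multiplication is a well-defined map
\[
\bigotimes_QM_f(Q)\otimes\bigotimes_RM_f(R)\to M_f(V),
\]
and $F_\pi$ lies in the image of the tensors whose factors on the blocks are regular trees.

Let $\e_Q$ be the product of the $\e(t_{pq})$ over consecutive $p<q$ in $Q$. A tree can be completed to a triangulation by closing one triangle at a time. So by (a), multiplication by $\e_Q$ fixes every regular tree on $Q$. By (a) again, in the presence of $\e_Q$ every chord of a triangulation is regular. Hence this multiplication factors through $B_g(Q)\cong O_g(Q)$. The regular trees therefore span a space of dimension at most $\dim O_g(Q)$.

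The kernel of $M_f(R)\to M_{t^j}(R)$ is spanned by labelled trees with a regular edge, since $t^j$ is a multiple of $\e$. These contribute to spaces $F_{\pi'}$ with $\pi'$ strictly coarser than $\pi$. Modulo those spaces, $\dim F_\pi$ is at most the summand for $\pi$.

\smallskip\noindent\emph{Lower bound.}
We may assume that $\field$ is algebraically closed. Write $H(R)$ and $\widehat H(R)$ for the spaces with all bounds equal to $j$. If $j=1$, take both to be $\field$ when $|R|=1$, and zero otherwise.

Fix $\pi$ and let $O_\pi=\bigotimes_QO_g(Q)$. For $p<q$ in one block, let $w_{pq}\in O_\pi$ be the sum of the generators between $p$ and $q$. It is invertible and satisfies $\check g(w_{pq})=0$. At the vertex of a region that comes from a side $(p,q)$, put $z^+=z_p$ and $z^-=z_q$. Given $\ell\in O_\pi^*$ and $\Phi_R\in\widehat H(R)$, define
\begin{equation}\label{E:Psi}
\Psi(\omega_T)=\pm\,\ell\Bigl(\prod_Q\prod_{e\in T_Q}\frac1{w_e-h_e}\Bigr)\prod_R\Phi_R(\omega_{T_R})
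\end{equation}
if $T$ is adapted to $\pi$, with the sign given by $\Res_\pi$. Put $\Psi(\omega_T)=0$ otherwise. This is linear on $D(V)$: it is $\Res_\pi$ followed by the maps $\Phi_R$ and the substitutions $y_q-y_p\mapsto w_{pq}-h_{pq}$.

We check that $\Psi\in H_f(V)$. Along an edge of $T_R$, only the factor $\Phi_R$ varies, and it has degree at most $j-2$. Along an edge $e$ of $T_Q$, the first factor is a polar part in $h_e$. The two regions on either side of $e$ are moved along a corner, and the other regions are translated. So the second factor has degree at most $2\lfloor(j-1)/2\rfloor\le j-1$, and the product lies in $L_f$.

Consider now the adapted trees in which each $T_Q$ is the increasing path and the other edges are attached at the first vertices of the sides. Given any element of $H_f(V)$, take the polar parts of its values on these trees in all the variables $h_e$, $e\in T_Q$. Call the result $\rho_\pi$. It vanishes on the elements \eqref{E:Psi} built from $\pi'$, unless $\pi$ refines $\pi'$. So it suffices to show that $\rho_\pi$ has rank at least the summand for $\pi$ on the span of the elements built from $\pi$.

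With the $z^+$ as base variables, $\Phi_R$ is a polynomial in the differences $z^+-z^-$ with coefficients in $H(R)$. These differences are linear forms in the $h_e$, $e\in T_Q$. Taking polar parts in \eqref{E:Psi} substitutes $w_e$ for $h_e$ in the factors $\Phi_R$. Moreover, $\ell$ can be recovered from $\ell\bigl(\prod(w_e-h_e)^{-1}\bigr)$, because the $w_e^{-1}$ generate $O_\pi$. So we may identify $\rho_\pi(\Psi)$ with
\[
\ell\cdot\bigotimes_R\Phi_R(w)\ \in\ O_\pi^*\otimes\bigotimes_RH(R).
\]

The space $\widehat H(R)$ is stable under adding constants to the variables $z^-$. By Proposition~\ref{P:rec}, its elements therefore fill $H(R)$ at every fixed value of the differences $z^+-z^-$. By Nakayama's lemma, the tensors $\bigotimes\Phi_R(w)$ generate $O_\pi\otimes\bigotimes H(R)$ as an $O_\pi$-module. So the $\rho_\pi(\Psi)$ span all of $O_\pi^*\otimes\bigotimes H(R)$, as required.
\end{proof}

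Propositions~\ref{P:inv}, \ref{P:comp}, \ref{P:nil} and~\ref{P:reg}, with \eqref{E:NS}, give
\[
\phi_{t^jg}=\frac{(1+Y)^{\lceil j/2\rceil}}{(1-Y)^{\lfloor j/2\rfloor}}\,\phi_g .
\]
This completes the proof of Theorem~\ref{T:main}.

\section{Dimensions and further consequences}\label{S:cons}

\subsection{Examples}

For $\lambda\neq0$ and $g=t^c$, Proposition~\ref{P:inv} gives $\dim B_g(n)=c^n$, so $\phi_g=1+cY$. This yields the formula for $t^a(t+\lambda)^b$ in the introduction. Table~\ref{T:dim} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c||r|r|r|r|}
\hline
$f$ & weight & $n=1$ & $n=2$ & $n=3$ & $n=4$\\
\hline\hline
$t(t+\lambda)$ & any & 2 & 6 & 22 & 90\\
$t^2(t+\lambda)$ & any & 3 & 13 & 67 & 381\\
$t^2(t+\lambda)^2$ & any & 4 & 24 & 172 & 1360\\
$t^3(t+\lambda)$ & $\lambda\ne0$ & 4 & 22 & 142 & 1006\\
$t^3(t+\lambda)^2$ & any & 5 & 37 & 325 & 3141\\
\hline
\end{tabular}
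\smallskip
\caption{Dimensions of $B_f(n)$}\label{T:dim}
\end{table}

\begin{example}
The relations $\beta^2=\mu\beta$ with $\mu\ne-\lambda$ were set aside in~\cite[Remark 2.1]{AM}. If $\mu=0$ and $\lambda\neq0$, the dimensions are $2^n$. If $\mu$ and $\lambda$ are both nonzero, then $O_f(n)$ is the ring of functions on the sequences in $\{0,\mu/(\mu+\lambda)\}^n$ with no two adjacent nonzero terms. This gives the Fibonacci numbers $2,3,5,8,\dots$. If $\lambda=0$, then $O_{t-\mu}(n)=0$ for $n\ge2$. Theorem~\ref{T:main}(ii) then counts noncrossing partial matchings, and gives the Motzkin numbers $2,4,9,21,\dots$.
\end{example}

\begin{remark}\label{R:GS}
In the lists proposed in~\cite{A1,A2}, the only leading words on two letters, apart from those of the defining relations, are $\beta^2(\beta^{j-1}(a)b)$ and its mirror image, where $j=\deg f$. These do not suffice in general. Take $\lambda=0$ and $\beta^5=0$, and write $s=t_{01}$ and $r=t_{02}$. Expanding $\beta^5(x)\beta(x)=0$ and $\beta^5(x)\beta^2(x)=0$ gives
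\[
r^2s^4+r^3s^3+r^4s^2=0,\qquad 2r^3s^4+3r^4s^3=0 .
\]
Multiplying the first relation by $r$ gives $r^3s^4+r^4s^3=0$. Hence $r^4s^3=\beta^4(\beta^3(x)x)$ vanishes, although it contains none of those leading words.
\end{remark}

\subsection{Idempotent generators and base rings}

Suppose that $f(0)=f(-\lambda)=0$, and choose the basis in Proposition~\ref{P:comp} in the same way for all blocks of the same size. Let $B_f^\circ(n)$ be the span of the basis elements in which none of the vertices $1,\dots,n-1$ is a singleton block.

\begin{corollary}\label{C:idem}
For any associative algebra $A$, the free Baxter algebra on $A$ with $f(\beta)=0$ is $\bigoplus_{n\ge1}B_f^\circ(n)\otimes A^{\otimes n}$ as a vector space. In particular, $\bigoplus_nB^\circ_f(n)$ is the free object on one idempotent generator. Moreover,
\[
\dim B_f(n)=\sum_{k=1}^n\binom{n-1}{k-1}\dim B_f^\circ(k).
\]
\end{corollary}

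\begin{proof}
The defining relations do not permute letters, so the free object on the vector space $A$ is $\bigoplus_nB_f(n)\otimes A^{\otimes n}$. Imposing the product of $A$ identifies a term having an isolated inner vertex with the term in which that vertex is deleted and the two adjacent letters are multiplied. Every basis element arises in exactly one way by inserting isolated inner vertices into a basis element of some $B_f^\circ(k)$. The statements follow, using the associativity of $A$.
\end{proof}

Thus the binomial transform of~\cite{AM} persists for all these relations. Their second grading has an analogue as well. Mark each basis element of Proposition~\ref{P:comp} by $y^m$, where $m$ is the number of vertices minus the number of blocks. By \eqref{E:NS}, the generating series then satisfies
\[
Y=u(1+Y)\,\psi_f(yY).
\]
For $f=t(t+\lambda)$ we have $\psi_f=1/(1-Y)$, and Lagrange inversion recovers the dimensions $C(m)\binom{n+m}{n-m}$ found in~\cite{AM}.

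The results of~\cite{AM} hold over any commutative ring. We finish by determining the relations $\beta^a(\beta+\lambda)^b=0$ for which the same is true here.

\begin{corollary}\label{C:ring}
Let $f=t^a(t+\lambda)^b$, and define $B_f(n)$ over an arbitrary commutative ring by \eqref{E:R1} and \eqref{E:R2}. If $|a-b|\le1$, then $B_f(n)$ is a free module whose rank depends neither on the ring nor on $\lambda$. If $|a-b|\ge2$, then $B_f(2)$ is not flat over $\Z[\lambda]$.
\end{corollary}

\begin{proof}
Over $\Z[\lambda]$ the module is finitely generated, and its formation commutes with base change. If $|a-b|\le1$, the two formulas in the introduction agree, so all its fibres have the same dimension. Since $\Z[\lambda]$ is a domain, the module is projective. It is then free, by Seshadri's theorem that finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free~\cite{S}.

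In general, put $j=a+b$. The fibres of $B_f(2)$ have dimension $\frac12\bigl(3j^2-(a-b)^2\bigr)$ where $\lambda\ne0$, and $\lfloor3j^2/2\rfloor$ where $\lambda=0$. These differ when $|a-b|\ge2$.
\end{proof}

\end{document}
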